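# The Minimax Rate for the sub-Gaussian Parameter and the Cost of Adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sub-Gaussian parameter of a centered random variable is $\xi_\star^2=\sup_\lambda 2\lambda^{-2}\log\mathbb E e^{\lambda X}$. Liu, Xu and Xing (2026) studied its estimation when the loss from restricting the supremum to $|\lambda|\le t$ is at most $r(t)$. They placed the minimax risk between $r(\sqrt{\log n})+n^{-1/2}$ and $r((\log n)^{1/2-\varepsilon})+n^{-1/2+\varepsilon}$, and conjectured that $\varepsilon$ can be removed. We improve both bounds for every $r\ge0$. Under a mild regularity condition our bounds match, and the minimax rate is $\inf_t\{r(t)+\omega_n(t)\}$ for an explicit function $\omega_n$. For regularly varying $r$ the conjecture is true, and we find the exact constant. In general it is false: the root-$n$ rate is attainable only if $r$ vanishes somewhere. We also construct an adaptive estimator and prove that its extra cost, at most logarithmic, is unavoidable. Finally, the minimax risk over centered distributions on $[-1,1]$ is asymptotic to $1/(4\log n)$.

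## 1 Introduction

For a mean-zero random variable $X\sim P$, let $\psi_P(\lambda)=\log\mathbb E_Pe^{\lambda X}$ and $L_P(\lambda)=2\psi_P(\lambda)/\lambda^2$, with $L_P(0)=\operatorname{Var}X$. The sub-Gaussian parameter $\xi_\star^2(P)=\sup_\lambda L_P(\lambda)$ is the best constant in the inequality $\mathbb Ee^{\lambda X}\le e^{\xi^2\lambda^2/2}$. We ask how accurately it can be estimated from an i.i.d. sample $X_1,\dots,X_n$.

Liu, Xu and Xing (2026), henceforth LXX, tied this question to the truncation gap
$$\delta_P(C)=\sup_{|\lambda|\ge C}L_P(\lambda)-\sup_{|\lambda|\le C}L_P(\lambda).$$
For non-increasing $r$ they introduced the class
$$\mathcal P(\Xi,r,C_0)=\{P:\ \xi_\star^2(P)\le\Xi,\ \ \delta_P(C)\le r(C)\text{ for all }C>C_0\}.$$
Their Theorem 1 bounds the minimax absolute error $\mathcal M_n$ over this class. If $|r(\infty)|<\Xi/3$, $\varepsilon>0$ and $n$ is large, then
$$r\big(8\sqrt{\Xi^{-1}\log n}\big)_++c_1(\Xi-576C_0^{-2})_+n^{-1/2}\ \lesssim\ \mathcal M_n\ \lesssim\ r\big(\Xi^{-1/2}(\log n)^{1/2-\varepsilon}\big)_++C_1\Xi n^{-1/2+\varepsilon}.\tag{1}$$
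They conjectured that (1) holds with $\varepsilon=0$. Their upper bound uses the estimator
$$\hat\xi_n^2(C)=\sup_{|\lambda|\le C}L_n(\lambda),\qquad L_n(\lambda)=\frac2{\lambda^2}\log\frac1n\sum_{i=1}^ne^{\lambda(X_i-\bar X)},$$
with $C=(\log n)^\alpha$ and $\alpha<1/2$. Here $L_n(0)$ is defined by continuity.

We determine the stochastic error of this estimator almost up to the level $C=\sqrt{2\Xi^{-1}\log n}$, and we show that no other estimator avoids it. The results are arranged as follows.

1. **Section 2:** We identify the minimax rate (Theorem 1) and, for regularly varying $r$, the exact constant (Theorem 2). The conjecture holds for slowly decaying $r$ and fails for rapidly decaying positive $r$.
2. **Section 3:** We show that $\hat\xi_n^2(C)$ attains the rate for a suitable $C$ (Theorem 3). We then give an estimator that uses none of $\Xi,r,C_0$, together with a matching lower bound on the cost of adaptation (Theorem 4).
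3. **Section 4:** We find the exact asymptotic risk for bounded observations (Theorem 5).

**Related Work**: To our knowledge, the bounds of LXX are the only earlier minimax bounds for $\xi_\star^2$. We take from LXX the class, the truncated estimator, the idea of hiding a distant atom, and a three-point testing pair based on Atouani et al. (2025). Mies (2025) and Zhang et al. (2023) estimate other sub-Gaussian norms. The two thresholds in our error function are the known points at which the central limit theorem and the law of large numbers fail for sums of Gaussian exponentials (Bovier et al., 2002; Ben Arous et al., 2005). Those are limit theorems for a fixed law, whereas we need finite-sample bounds that are uniform in $P$ and $\lambda$. Section 3.4 combines medians over blocks (Nemirovski and Yudin, 1983; Devroye et al., 2016) with ideas on adaptation from Lepski (1990) and Brown and Low (1996).

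**Notation**: The constants in $\lesssim$, $\gtrsim$ and $\asymp$ are universal, as are $c$, $K$ and $n_0$. The symbols $O$, $o$ and $\Theta$ refer to $n\to\infty$ with $\Xi,r,C_0$ fixed, unless stated otherwise. We write $\mathbb P_n$ for the empirical measure, and $a_m=\sqrt{2\log m}$ for real $m>1$.

## 2 The Minimax Rate of Estimating $\xi_\star^2$

Let $\Xi>0$ and $C_0\ge0$, and let $r:[0,\infty)\to[0,\infty)$ be non-increasing. Put
$$\mathcal M_n(\mathcal P)=\inf_T\sup_{P\in\mathcal P}\mathbb E_P|T-\xi_\star^2(P)|,\qquad \mathcal M_n=\mathcal M_n(\mathcal P(\Xi,r,C_0)).$$
Apart from a scale factor $\Xi$, the risk depends only on the normalized envelope
$$\bar r(t)=\begin{cases}1,&t\le\sqrt\Xi\,C_0,\\ \min\{1,\ \Xi^{-1}r(t/\sqrt\Xi)\},&t>\sqrt\Xi\,C_0.\end{cases}$$
The stochastic error at truncation level $t$ is
$$\omega_m(t)=\frac{w_m(t)}{2+t^2},\qquad w_m(t)=\begin{cases}m^{-1/2}e^{t^2/2},&0\le t\le a_m/2,\\ e^{-(a_m-t)^2/2},&a_m/2\le t\le a_m,\\ 1,&t\ge a_m.\end{cases}$$
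Our rate is
$$\rho_n=\inf_{0<t\le a_n}\{\bar r(t)+\omega_n(t)\}.$$
To cover irregular envelopes as well, let $\rho_n(h)$ be the same infimum taken over
$$\mathcal A_n(h)=\big\{t>0:\ t\big(1+\sqrt{\bar r(t)}\big)\le a_n-h\big\}.$$
Then $\rho_n\le\rho_n(0)\le\rho_n(1)$.

**Theorem 1.** Let $n\ge n_0$.

(a) For all $\Xi,r,C_0$,
$$\Xi\,\rho_n(0)\ \lesssim\ \mathcal M_n\ \lesssim\ \Xi\,\rho_n(1).$$

(b) If $\rho_n<c/\log n$, then $\rho_n(1)=\rho_n$, and so $\mathcal M_n\asymp\Xi\rho_n$.

(c) We have $\mathcal M_n=\Theta(\rho_n)$ whenever
$$r(t)=O\big(r(2t)+t^{-2}\big)\quad\text{as }t\to\infty.\tag{R}$$

Condition (R) holds for every regularly varying $r$. It also holds for every $r=O(t^{-2})$, however irregular. In the first case we obtain the constant too.

**Theorem 2.** If $r$ is positive and regularly varying at infinity, and $r(\infty)<\Xi/2$, then
$$\mathcal M_n=\Big(\frac12+o(1)\Big)\,r\Big(\sqrt{2\Xi^{-1}\log n}\Big).$$

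The lower bounds are proved in Section A.1 and the upper bounds in Section A.2. The theorems have the following consequences.

1. *Both sides of (1) improve.* We have $\rho_n\gtrsim\bar r(a_n)+n^{-1/2}$, with no restriction on $C_0$. For $\varepsilon\le1/16$ and large $n$, the choice $t=\sqrt\varepsilon\,a_n$ gives $\mathcal M_n\lesssim r(\sqrt{2\varepsilon\Xi^{-1}\log n})+\Xi n^{-1/2+\varepsilon}$. If $r$ takes negative values, our upper bounds apply with $r_+$ and give $O(n^{-1/2})$.

2. *The conjecture is false in general.* In fact $\mathcal M_n=O(n^{-1/2})$ if and only if $r$ vanishes somewhere. If it does, use a fixed $t$ with $\bar r(t)=0$. If it does not, Lemma 1(c) gives, for every $t_0$,
$$\sqrt n\,\rho_n\ge\min\Big\{\sqrt n\,\bar r(t_0),\ \inf_{t\ge t_0}\frac{e^{t^2/4}}{2+t^2}\Big\},$$
so $\sqrt n\rho_n\to\infty$. For $r(t)=e^{-t^3}$, therefore, no bound $O(r(b\sqrt{\log n})+n^{-1/2})$ holds with any $b>0$.

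3. *The conjecture is true for slowly decaying envelopes.* Take $\Xi=1$ and $\kappa_\circ=\frac32-\sqrt2$. At $t=\sqrt{\log n}$ we have $w_n(t)=e^{-\kappa_\circ t^2}$. So the conjectured upper bound holds if $r\to0$ and $r(t)\ge e^{-\kappa_\circ t^2}$ for large $t$. By Table 1, it fails for $r(t)=e^{-\kappa t^2}$ whenever $\kappa>\kappa_\circ$.

4. *The threshold $a_n$ is sharp.* Take $r\equiv0$ and let $C_0$ vary with $n$. If $\sqrt\Xi C_0\le a_n-2$, then $\mathcal M_n\asymp\Xi\,\omega_n(\sqrt\Xi C_0)\lesssim\Xi/\log n$. If $\sqrt\Xi C_0\ge a_n$, then $\mathcal M_n\asymp\Xi$.

| $r(t)$ | Minimax rate | Adaptive rate |
|---|---|---|
| $(1+t)^{-\nu}$ | $(\log n)^{-\nu/2}$ | the same |
| $e^{-t}$ | $\exp(-a_n+\sqrt{2a_n})$ | the same |
| $e^{-\kappa t^2}$, $0<\kappa\le\frac12$ | $n^{-\gamma^2}(\log n)^{-\gamma}$ | $n^{-\gamma^2}(\log n)^{\gamma^2-\gamma}$ |
| $e^{-\kappa t^2}$, $\kappa\ge\frac12$ | $(n\log^2n)^{-\kappa/(2\kappa+1)}$ | $(n\log n)^{-\kappa/(2\kappa+1)}$ |
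| eventually $0$ | $n^{-1/2}$ | the same |

*Table 1: Rates for $\Xi=1$, with $\gamma=\sqrt{2\kappa}/(1+\sqrt{2\kappa})$. The three middle rows come from solving $r(t)=\omega_n(t)$. The last column refers to Theorem 4.*

The main new ingredient in the lower bound is a distribution with two rare pairs of atoms. The first pair, near $\pm t$, makes $L_P$ return to its maximum near $\lambda=t$. The second pair, at $\pm\min(2t,a_n)$, is too light to create another maximum. It sits where a change of mass moves $L_P(t)$ the most for a given statistical distance, and we perturb the mass there.

## 3 Minimax Optimal and Adaptive Estimators for $\xi_\star^2$

### 3.1 Fluctuations of the empirical moment generating function

We measure the moment generating function relative to its Gaussian bound. Set
$$G(\lambda)=\mathbb E_Pe^{\lambda X-\lambda^2/2},\qquad G_n(\lambda)=\mathbb P_ne^{\lambda X-\lambda^2/2},\qquad H_n=G_n-G.$$

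**Proposition 1.** Suppose $\xi_\star^2(P)=1$ and $a_n\ge2$. Then, for $1\le t\le a_n-1$,
$$\mathbb E\sup_{|\lambda|\le1}|L_n(\lambda)-L_P(\lambda)|\lesssim n^{-1/2},\qquad \mathbb E\sup_{1\le|\lambda|\le t}\frac{|H_n(\lambda)|}{\lambda^2}\lesssim\omega_n(t).$$

### 3.2 Risk of the truncated estimator

Along with $\hat\xi_n^2(C)$, we consider a version whose truncation level adjusts to the scale of the data:
$$S_n(t)=\sup_{\lambda\in\mathbb R}\min\{L_n(\lambda),\ t^2/\lambda^2\}.$$
It is non-decreasing in $t$. Multiplying the data by $b$ multiplies $S_n(t)$ by $b^2$.

**Proposition 2.** Let $\theta=\xi_\star^2(P)\in(0,\infty)$, $a_n\ge2$ and $0<t\le a_n-1$. Put $d=\delta_P(t/\sqrt\theta)_+/\theta$, and let $T$ be either $\hat\xi_n^2(t/\sqrt\theta)$ or $S_n(t)$.

(a) $\mathbb E(T-\theta)_+\le K_0\,\theta\,\omega_n(t)$ for a universal constant $K_0$.

(b) If $t(1+\sqrt d)\le a_n-1$, then
$$\mathbb E\big(\theta(1-d)-T\big)_+\lesssim\theta\min\big\{d+\omega_n(t),\ e^{dt^2/2}\omega_n(t)\big\}.$$

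### 3.3 Minimax upper bounds

**Theorem 3.** Let $n\ge n_0$, $t\in\mathcal A_n(1)$ and $C=t/\sqrt\Xi$. For every $P\in\mathcal P(\Xi,r,C_0)$,
$$\mathbb E_P|\hat\xi_n^2(C)-\xi_\star^2|\lesssim\Xi\{\bar r(t)+\omega_n(t)\},\tag{2}$$
$$\mathbb E_P\big|\hat\xi_n^2(C)+\tfrac12\Xi\,\bar r(t)-\xi_\star^2\big|\le\tfrac12\Xi\,\bar r(t)+K\Xi\,e^{\bar r(t)t^2/2}\omega_n(t).\tag{3}$$

Minimizing (2) over $t$ gives the upper bound in Theorem 1(a). The shifted estimator in (3) gives the constant in Theorem 2.

### 3.4 Adaptation

The best $C$ in Theorem 3 depends on the class. The following estimator removes this dependence.

For each integer $1\le j\le\lceil(a_n-2)^2\rceil$, form $2j+1$ disjoint blocks of $m_j=\lfloor n/(2j+1)\rfloor$ observations. Compute $S_{m_j}(\sqrt j)$ on each block, and let $T_j$ be the median of these values. With $A=4eK_0$, define
$$\tilde\xi_n^2=\max_j\frac{T_j}{1+A\,\omega_{m_j}(\sqrt j)}.$$
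At level $t$, blocking reduces the effective sample size to $n/(1+t^2)$. Accordingly, put
$$\omega_n^*(t)=\omega_{n/(1+t^2)}(t),$$
and define $\rho_n^*$ and $\rho_n^*(h)$ as in Section 2 with $\omega_n^*$ in place of $\omega_n$.

**Theorem 4.** (a) For $n\ge n_0$ and all $\Xi,r,C_0$,
$$\sup_{P\in\mathcal P(\Xi,r,C_0)}\mathbb E_P|\tilde\xi_n^2-\xi_\star^2|\lesssim\Xi\,\rho_n^*(2).$$

(b) For each $B\ge1$ there are $c_B,n_B>0$, depending only on $B$, with the following property. If $n\ge n_B$ and an estimator $T$ has risk at most $B\Xi n^{-1/2}$ throughout $\mathcal P(\Xi,0,0)$, then for all $r$ and $C_0$,
$$\sup_{P\in\mathcal P(\Xi,r,C_0)}\mathbb E_P|T-\xi_\star^2|\ge c_B\,\Xi\,\rho_n^*(0).$$

(c) If $\rho_n^*<c/\log n$, then $\rho_n^*(2)=\rho_n^*$. Under (R), $\rho_n^*(2)=O(\rho_n^*)$. In either case (a) and (b) match.

The class $\mathcal P(\Xi,0,0)$ consists of the laws with $\xi_\star^2=\operatorname{Var}X\le\Xi$, and $\tilde\xi_n^2$ itself satisfies the hypothesis of (b). More generally, $\tilde\xi_n^2$ has risk $O(n^{-1/2})$ whenever $\delta_P(C_0)\le0$ for some unknown $C_0$. In that case LXX obtain $n^{-1/2+o(1)}$. On the other hand, part (b) and Table 1 show that no estimator attains the minimax rate for both $r\equiv0$ and $r(t)=e^{-\kappa t^2}$.

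## 4 Application to Bounded Observations

Bounded test statistics are a motivating case in LXX. Let $\mathcal B$ be the set of mean-zero distributions on $[-1,1]$.

**Theorem 5.** $\displaystyle\mathcal M_n(\mathcal B)=\frac{1+o(1)}{4\log n}$.

This corrects the second remark after Theorem 1 of LXX, which gives the order $(\log n)^{-1/2}$ for this problem. That order is right for the envelope $r(t)=2/t$. However, the distributions in their lower bound have atoms outside $[-1,1]$.

## 5 Discussion

The difficulty of estimating $\xi_\star^2$ is set by the balance between the truncation gap and $\omega_n$. For slowly decaying envelopes the balance occurs near $\sqrt{2\log n}$. For rapidly decaying envelopes it occurs earlier, and the risk can exceed the conjectured bound by a power of $n$.

Two limitations remain. First, if (R) fails and $\rho_n\ge c/\log n$, the bounds $\rho_n(0)$ and $\rho_n(1)$ need not have the same order. They differ only by a unit shift in the constraint, and we do not determine the risk within that window. Second, the universal constants, including the penalty $A$, have not been optimized for practical use.

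## A Appendix

If $P'$ is the law of $bX$, then $L_{P'}(\lambda)=b^2L_P(b\lambda)$. Also $\delta_P\le\xi_\star^2(P)$, because $L_P\ge0$. Dividing the data by $\sqrt\Xi$ therefore maps $\mathcal P(\Xi,r,C_0)$ onto
$$\mathcal Q=\{P:\ \xi_\star^2(P)\le1,\ \ \delta_P(t)\le\bar r(t)\text{ for all }t>0\},$$
and divides all risks by $\Xi$. We prove Theorems 1–4 for $\mathcal Q$. We will often use the identity
$$\delta_P(t)_+=\xi_\star^2(P)-\max_{|\lambda|\le t}L_P(\lambda).\tag{4}$$
Throughout, $\Omega$ stands for either $\omega_n$ or $\omega_n^*$.

### A.1 Proofs for Section 2

We begin with properties of the rate. Write $\mu_m(t)=\min(t,a_m-t)$. Minimizing the exponent, which is convex in $p$, shows that
$$w_m(t)=\min_{1\le p\le2}m^{-(1-1/p)}e^{(p-1)t^2/2}.\tag{5}$$
For $0<t\le a_m$ the minimizer is $p=\min(2,a_m/t)$, and then $(p-1)t=\mu_m(t)$.

**Lemma 1.**

(a) The function $w_m(t)$ is non-decreasing in $t$ and non-increasing in $m$. For $1\le k<m$ and $t'\ge t$,
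$$w_{m/k}(t)\le\sqrt k\,w_m(t),\qquad w_m(t')\le e^{(t'^2-t^2)/2}w_m(t).$$
Moreover, $\theta\,\Omega(\sqrt\theta\,t)\le\Omega(t)$ for $0<\theta\le1$.

(b) If $a_m\ge2$, then $\omega_m$ is non-decreasing on $[0,a_m-1]$, and $(1+\mu_m)\omega_m\le8\omega_m'$ on $[1,a_m-1]$.

(c) On $[0,a_m]$ we have $m^{-1/2}e^{t^2/4}\le w_m(t)\le m^{-1/2}e^{t^2/2}$.

(d) For $n\ge n_0$ and $0\le t\le a_n$,
$$\frac{e^{-(a_n-t)^2/2}}{2+a_n^2}\le\omega_n(t)\le\omega_n^*(t)\le\frac{16}{a_n^2}.$$

*Proof.* Part (a) follows from (5) and the inequality $\theta/(2+\theta t^2)\le1/(2+t^2)$.

For (b), we have $(\log\omega_m)'=\mu_m-2t/(2+t^2)$, which is non-negative on $[0,a_m/2]$. On $[1,a_m-1]$ we have $\mu_m\ge1$, so this derivative is at least $\mu_m-2^{-1/2}\ge(1+\mu_m)/8$.

In (c), the upper bound is the case $p=2$ of (5). The lower bound is clear for $t\le a_m/2$. For $t\ge a_m/2$ it reduces to $a_m+t\ge2(a_m-t)$.

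In (d), the first inequality holds because $w_n(t)e^{(a_n-t)^2/2}=e^{(a_n/2-t)_+^2}$. The second follows from (a). The third is immediate for $t\ge a_n/4$. For $t\le a_n/4$ we have $\omega_n^*(t)\le n^{-1/2}e^{t^2/2}\le n^{-7/16}$. ∎

**Lemma 2.** If $\rho_n<c/\log n$, then $\rho_n(2)=\rho_n$. Under (R), $\rho_n(2)=O(\rho_n)$. Both statements also hold for $\rho_n^*$.

*Proof.* Suppose $t\le a_n$ and $\bar r(t)+\Omega(t)<c/\log n=2c/a_n^2$. For small $c$, Lemma 1(d) forces $t\le a_n-3$. Also $t\sqrt{\bar r(t)}\le\sqrt{2c}\le1$. Hence $t\in\mathcal A_n(2)$, which proves the first claim.

In the remaining case, the unconstrained infimum is at least $\max\{\bar r(a_n),2c/a_n^2\}$. Since $a_n/4\in\mathcal A_n(2)$, the constrained infimum is at most $\bar r(a_n/4)+16/a_n^2$. Two applications of (R) show that this is $O(\bar r(a_n)+a_n^{-2})$. ∎

Lemma 2 proves Theorem 4(c), and it reduces parts (b) and (c) of Theorem 1 to part (a).

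We now construct the hard distributions. Fix $\sigma^2\in[1/2,1]$. Let $Q_\sigma$ have mass $1/2$ at $0$ and mass $1/4$ at each of $\pm\sqrt2\sigma$. Its moment generating function is $\cosh^2(\sigma\lambda/\sqrt2)\le e^{\sigma^2\lambda^2/2}$, so $\xi_\star^2(Q_\sigma)=L_{Q_\sigma}(0)=\sigma^2$.

For $y\ge2$, let $D_y$ be the symmetric signed measure with

- mass $1$ at each of $\pm y$,
- mass $-y^2/(2\sigma^2)$ at each of $\pm\sqrt2\sigma$,
- mass $y^2/\sigma^2-2$ at $0$.

Its total mass, mean and second moment vanish. Its Laplace transform is
$$h_y(\lambda)=2(\cosh y\lambda-1)-\frac{y^2}{\sigma^2}(\cosh\sqrt2\sigma\lambda-1)=2\sum_{k\ge2}\frac{y^{2k}-y^2(2\sigma^2)^{k-1}}{(2k)!}\lambda^{2k}.$$
The coefficients of the series are non-negative. For $\lambda\ge0$, the closed form gives $e^{y\lambda}-2y^2e^{\sqrt2\lambda}\le h_y(\lambda)\le e^{y\lambda}$. Thus $g_y(\lambda)=e^{-(y^2+\lambda^2)/2}h_y(\lambda)$ is non-negative and satisfies
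$$\big(1-2y^2e^{-(y-\sqrt2)\lambda}\big)e^{-(\lambda-y)^2/2}\le g_y(\lambda)\le e^{-(\lambda-y)^2/2}\qquad(\lambda\ge0),\tag{6}$$
$$g_y(\lambda)\le\lambda^4e^{y-y^2/2}\qquad(0\le\lambda\le1).\tag{7}$$

**Lemma 3.** There is a universal $s_0\ge4$ with the following property. Let $s_0\le s\le2\tau$ and $x=\tau+s$. Put $I=[\tau-1/s,\tau+1/s]$ and $\bar u=(1-e^{-\tau})^{-1}$. For $u\in[0,\bar u]$ and $v\in[0,1/2]$, define
$$P_{u,v}=Q_\sigma+ue^{-\tau^2/2}D_\tau+ve^{-x^2/2}D_x.$$

(a) $P_{u,v}$ is a symmetric probability measure with variance $\sigma^2$. It has mass at least $1/5$ at each of $0$ and $\pm\sqrt2\sigma$.

(b) $L_{P_{u,v}}(\lambda)<1$ for every $\lambda>0$ outside $I$.

(c) For each $v$ there is $u(v)\in[0,\bar u]$ such that $\xi_\star^2(P_{u(v),v})=1$, with the supremum attained at some $\lambda_0\in I$.

*Proof.* Since $\tau\ge s/2$, taking $s_0$ large makes both $s$ and $\tau$ large. Part (a) follows because $y^2e^{-y^2/2}\to0$.

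Let $G_{u,v}$ be the function $G$ of Section 3.1 for the law $P_{u,v}$. Then
$$G_{u,v}\le\beta+ug_\tau+vg_x,\qquad\beta(\lambda)=e^{-\lambda^2/2}\cosh^2(\lambda/\sqrt2).$$
The function $\beta$ is strictly decreasing on $[0,\infty)$, and $\beta(\lambda)=1-\lambda^4/24+O(\lambda^6)$ near $0$. Hence $\beta(\lambda)\le1-c\lambda^4$ on $[0,1]$. For large $s_0$ we also have $\beta(\tau/2)\le e^{-\tau}$, $\bar u\le1+2e^{-\tau}$ and $u+v\le2$. By (6) and (7), for $\lambda\notin I$,
$$G_{u,v}(\lambda)\le\begin{cases}1-c\lambda^4+2\lambda^4e^{\tau-\tau^2/2},&0<\lambda\le1,\\ \beta(1)+2e^{-\tau^2/8},&1\le\lambda\le\tau/2,\\ e^{-1/(2s^2)}+3e^{-s/2}+e^{-s^2/8},&\tau/2\le\lambda\le\tau+s/2,\\ e^{-\tau}+2e^{-s^2/8}+1/2,&\lambda\ge\tau+s/2.\end{cases}$$
Each bound is below $1$ when $s_0$ is large. This proves (b).

For large $s_0$, (6) also gives
$$g_y(\lambda)\ge(1-e^{-\tau})e^{-(\lambda-y)^2/2}\qquad(\tau\le y\le3\tau,\ \lambda\ge\tau/2).\tag{8}$$
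The map $u\mapsto\max_IG_{u,v}$ is continuous. At $u=0$ it is at most $e^{-\tau}+1/2<1$. At $u=\bar u$ it is at least $\bar ug_\tau(\tau)\ge1$. Choose $u(v)$ so that it equals $1$, and apply (b). ∎

The first pair of alternatives hides a distant atom.

**Proposition 3.** Let $b\ge s_0+1$ and $0<\Delta\le1/2$. There are $P_0,P_1$ with $\xi_\star^2(P_0)=1-\Delta$, $\xi_\star^2(P_1)=1$ and $\delta_{P_0}\le0$, such that
$$\delta_{P_1}(t)\le\min\{\Delta,\ (b/t-1)_+^2\}\ \text{ for all }t>0,\qquad\chi^2(P_0\|P_1)\lesssim e^{-b^2/2}.$$

*Proof.* Apply Lemma 3 with $\sigma^2=1-\Delta$ and $s=\tau$, where $\tau\ge s_0$ solves $\tau+1/\tau=b$. Take $P_0=Q_\sigma$ and $P_1=P_{u(0),0}$.

Since $L_{P_1}(0)=1-\Delta$, (4) gives $\delta_{P_1}\le\Delta$. The maximizer satisfies $\lambda_0\le b$, and $\delta_{P_1}(t)\le0$ for $t\ge\lambda_0$. The non-negative function $\lambda^2/2-\psi_{P_1}(\lambda)$ vanishes at $\lambda_0$, so $\psi_{P_1}'(\lambda_0)=\lambda_0$. Convexity then gives $\psi_{P_1}(t)\ge\lambda_0t-\lambda_0^2/2$, that is,
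$$L_{P_1}(t)\ge1-(\lambda_0/t-1)^2.$$
With (4), this proves the bound on $\delta_{P_1}(t)$ for $t<\lambda_0$.

Finally, put $q=u(0)e^{-\tau^2/2}$. Lemma 3(a) gives $\chi^2(P_0\|P_1)\lesssim q+q^2\tau^4\lesssim e^{-b^2/2}$. ∎

The second pair produces the function $\omega_m$.

**Proposition 4.** There is a universal $\kappa_0\in(0,1)$ with the following property. Let $s_0\le t\le a_m-s_0$, and let $\Delta=\kappa\,\omega_m(t)$ with $0<\kappa\le\kappa_0$. Then there are $P_0,P_1$, both with $\xi_\star^2\le1$, such that
$$\xi_\star^2(P_1)-\xi_\star^2(P_0)\ge\Delta/2,\qquad\chi^2(P_1\|P_0)\lesssim\kappa^2/m.$$
Moreover, $\delta_{P_0}\le0$ and $\delta_{P_1}\le\Delta$ everywhere, and $\delta_{P_1}\le0$ on $[t,\infty)$.

*Proof.* Write $\mu=\mu_m(t)$, so that $s_0\le\mu\le t$. Apply Lemma 3 with
$$\sigma=1,\qquad\tau=t-2/\mu,\qquad s=\mu+2/\mu,\qquad x=t+\mu=\min(2t,a_m).$$
These choices satisfy $s_0\le s\le2\tau$, and $\max I\le t-1/\mu$. Checking the two possible values of $x$ shows that
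$$w_m(t)=m^{-1/2}e^{x^2/4-\mu^2/2}\le e^{-\mu^2/2}.\tag{9}$$

For $0\le\eta\le1/4$, let $R_\eta=P_{u(1/4),\,1/4+\eta}$, and let $\lambda_0\in I$ maximize $L_{R_0}$. Passing from $R_0$ to $R_\eta$ adds $\eta g_x\ge0$ to $G$. By Lemma 3(b), $\xi_\star^2(R_\eta)=\max_IL_{R_\eta}$. This is continuous in $\eta$ and equals $1$ at $\eta=0$.

Since $|x-\lambda_0|\le\mu+3/\mu$, (8) gives $g_x(\lambda_0)\ge e^{-5}e^{-\mu^2/2}$. Using $\log(1+z)\ge z/2$ on $[0,1]$, we obtain
$$\xi_\star^2(R_\eta)-1\ge\frac2{\lambda_0^2}\log\big(1+\eta g_x(\lambda_0)\big)\ge\frac{e^{-5}\,\eta\,e^{-\mu^2/2}}{2+t^2}.$$
The right side equals $\Delta$ at $\eta^*=e^5\kappa\,w_m(t)e^{\mu^2/2}$. With $\kappa_0=e^{-5}/4$, (9) gives $\eta^*\le1/4$. Hence $\xi_\star^2(R_\eta)=1+\Delta$ for some $\eta\le\eta^*$. For this $\eta$, Lemma 3(a) and (9) give
$$\chi^2(R_\eta\|R_0)\le\eta^2e^{-x^2}\big(8e^{x^2/2}+Kx^4\big)\lesssim\kappa^2w_m(t)^2e^{\mu^2-x^2/2}=\kappa^2/m.$$

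Let $P_0$ and $P_1$ be $R_0$ and $R_\eta$ rescaled by $(1+\Delta)^{-1/2}$. Their parameters are $(1+\Delta)^{-1}$ and $1$, which differ by at least $\Delta/2$. Both have variance $(1+\Delta)^{-1}$, so (4) gives $\delta_{P_0}\le0$ and $\delta_{P_1}\le\Delta$. Since $\Delta\le t^{-2}$, the function $L_{P_1}$ has a positive maximizer no larger than
$$(t-1/\mu)\sqrt{1+\Delta}\le t-1/\mu+1/(2t)\le t.$$
Thus $\delta_{P_1}\le0$ on $[t,\infty)$. ∎

We use Le Cam's method in the following form. Suppose the parameters of $P_0$ and $P_1$ differ by at least $\Delta$, and let $\chi^2$ be their divergence in either order. Then every estimator $T$ satisfies
$$\max_{i=0,1}\mathbb E_{P_i}|T-\xi_\star^2(P_i)|\ge\frac\Delta2\big(1-\mathrm{TV}(P_0^{\otimes n},P_1^{\otimes n})\big)\ge\frac\Delta2\max\Big\{\frac12e^{-n\chi^2},\ 1-\sqrt{n\chi^2}\Big\}.\tag{10}$$
The second inequality follows from Lemmas 2.5–2.7 of Tsybakov (2009).

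*Proof of the lower bound in Theorem 1(a), and of Theorem 4(b).* We first record the parametric bound, following LXX. For $q\in[1/2,1]$, place mass $q/2$ at each of $\pm1$ and the rest at $0$. Comparing power series gives $1+q(\cosh\lambda-1)\le e^{q\lambda^2/2}$. So this law has $\xi_\star^2=L(0)=q$ and belongs to $\mathcal Q$. The law with $q=\frac12+\frac1{2\sqrt n}$ has divergence $\chi^2=1/n$ from the law with $q=\frac12$. Hence (10) yields
$$\mathcal M_n(\mathcal Q)\gtrsim n^{-1/2}.\tag{11}$$

Now write $a=a_n$, and let $(\Omega,\rho)$ be either $(\omega_n,\rho_n(0))$ or $(\omega_n^*,\rho_n^*(0))$. Note that $\rho\le2$. Considering whether or not $t\in\mathcal A_n(0)$, we see that
$$\bar r(t)\ge\min\{\rho-\Omega(t),\ (a/t-1)^2\}\qquad(0<t\le a).\tag{12}$$

*Case 1: $\rho\ge32/a^2$.* By (12) and Lemma 1(d), $\bar r(t)\ge\min\{\rho/2,(a/t-1)_+^2\}$ for all $t>0$. The pair of Proposition 3 with $b=a$ and $\Delta=\rho/4$ therefore lies in $\mathcal Q$. It has $n\chi^2\lesssim1$, so $\mathcal M_n(\mathcal Q)\gtrsim\rho$.

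*Case 2: $\rho<32/a^2$.* By Lemma 1(d), there is a universal $c'\in(0,1/2]$ with $c'\rho\le\Omega(a-s_0-1)$. Fix a constant $t_1\ge s_0$, and let $n$ be large enough that $t_1<a-s_0-1$.

If $c'\rho\le\Omega(t_1)$, then $\rho\lesssim e^{t_1^2/2}n^{-1/2}$, and (11) suffices.

Otherwise, by continuity, $\Omega(t)=c'\rho$ for some $t\in[t_1,a-s_0-1]$. At this point $(a/t-1)^2\ge16/a^2\ge\Omega(t)$, so (12) gives $\bar r(t)\ge\Omega(t)$. Let $m=n$ if $\Omega=\omega_n$, and $m=n/(1+t^2)$ otherwise. For large $n$ we have $a_m\ge a-1$, so Proposition 4 applies with $\Delta=\kappa\Omega(t)=\kappa c'\rho$. The resulting pair lies in $\mathcal Q$ because $\bar r$ is non-increasing.

For Theorem 1(a), take $t_1=s_0$ and $\kappa=\kappa_0$. Then $n\chi^2\lesssim1$, and (10) gives $\mathcal M_n(\mathcal Q)\gtrsim\rho$.

For Theorem 4(b), take a universal $\kappa$ so small that $n\chi^2(P_1\|P_0)\le(1+t^2)/8$. Let $E=\{T\ge\xi_\star^2(P_0)+\Delta/4\}$. Since $P_0\in\mathcal P(1,0,0)$, Markov's inequality and Lemma 1(c),(d) give
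$$P_0^{\otimes n}(E)\le\frac{4B}{\sqrt n\,\Delta}\lesssim B(2+t^2)e^{-t^2/4}.$$
By the Cauchy–Schwarz inequality,
$$P_1^{\otimes n}(E)^2\le\big(1+\chi^2(P_1\|P_0)\big)^nP_0^{\otimes n}(E)\lesssim B(2+t^2)e^{-t^2/8}.$$
Choose $t_1$, depending only on $B$, so that this forces $P_1^{\otimes n}(E)\le1/2$ whenever $t\ge t_1$. Outside $E$ we have $\xi_\star^2(P_1)-T\ge\Delta/4$. So the risk at $P_1$ is at least $\Delta/8\gtrsim\rho$. ∎

*Proof of the lower bound in Theorem 2.* Fix $\eta>0$. Apply Proposition 3 with $b=(1+\eta)a_n$ and $\Delta=\bar r(b)$, which is at most $1/2$ for large $n$. The pair lies in $\mathcal Q$, and $n\chi^2\to0$. By (10),
$$\mathcal M_n(\mathcal Q)\ge\big(\tfrac12-o(1)\big)\,\bar r\big((1+\eta)a_n\big).$$
Divide by $\bar r(a_n)$, use regular variation, and let $\eta\downarrow0$. ∎

### A.2 Proofs for Section 3

For independent centered variables $Z_i$ and $1\le p\le2$, von Bahr and Esseen (1965) proved that $\mathbb E|\sum Z_i|^p\le2\sum\mathbb E|Z_i|^p$. Consequently,
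$$\mathbb E|(\mathbb P_n-P)f|\le4n^{-(1-1/p)}\|f(X)\|_p.\tag{13}$$

*Proof of Proposition 1.* Let $M(\lambda)=\mathbb Ee^{\lambda X}$ and $M_n(\lambda)=\mathbb P_ne^{\lambda(X-\bar X)}$. Both are at least $1$, so $|\log M_n-\log M|\le|M_n-M|$. Both have value $1$ and derivative $0$ at the origin. Taylor's theorem then gives
$$\sup_{|\lambda|\le1}|L_n(\lambda)-L_P(\lambda)|\le\sup_{|u|\le1}|M_n''(u)-M''(u)|.$$
Let $f_u(y)=y^2e^{uy}$, so that $M_n''(u)=\mathbb P_nf_u(X-\bar X)$. For $|u|\le1$ we have $|f_u'(y)|\le2e^{2|y|}$. The right side above is therefore at most
$$2|\bar X|e^{2|\bar X|}\,\mathbb P_ne^{2|X|}+|(\mathbb P_n-P)X^2|+\int_{-1}^1|(\mathbb P_n-P)X^3e^{uX}|\,du.$$
We have $\|\bar X\|_2\le n^{-1/2}$, and both $\mathbb Ee^{8|X|}$ and $\mathbb Ee^{8|\bar X|}$ are at most $2e^{32}$. Apply Hölder's inequality with exponents $(2,4,4)$ to the first term, and (13) with $p=2$ to the others. This proves the first bound.

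For the second bound, it suffices by symmetry to treat $\lambda\in[1,t]$. Put $Y=e^{\lambda X-\lambda^2/2}$ and $p=\min(2,a_n/\lambda)$. The inequality $M(z)\le e^{z^2/2}$, used at $z=p\lambda$ and $z=p(\lambda\pm1)$, gives
$$\|Y\|_p\le e^{(p-1)\lambda^2/2},\qquad\|Ye^{\pm(X-p\lambda)}\|_p\le e^{p/2}e^{(p-1)\lambda^2/2}.$$
Also $H_n'(\lambda)=(\mathbb P_n-P)[(X-\lambda)Y]$, and
$$|X-\lambda|\le\mu_n(\lambda)+e^{X-p\lambda}+e^{-(X-p\lambda)}.$$
Hence (13) and (5) yield
$$\mathbb E|H_n(\lambda)|\le4w_n(\lambda),\qquad\mathbb E|H_n'(\lambda)|\le4\big(\mu_n(\lambda)+2e\big)w_n(\lambda).$$
We now integrate the derivative of $H_n(\lambda)/\lambda^2$ and apply Lemma 1(b):
$$\begin{aligned}\mathbb E\sup_{1\le\lambda\le t}\frac{|H_n(\lambda)|}{\lambda^2}&\le\mathbb E|H_n(1)|+\int_1^t\Big(\frac{\mathbb E|H_n'(\lambda)|}{\lambda^2}+\frac{2\,\mathbb E|H_n(\lambda)|}{\lambda^3}\Big)d\lambda\\&\lesssim\omega_n(1)+\int_1^t(1+\mu_n(\lambda))\,\omega_n(\lambda)\,d\lambda\ \lesssim\ \omega_n(t).\qquad∎\end{aligned}$$

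*Proof of Proposition 2.* By scaling, assume $\theta=1$. Splitting the supremum that defines $S_n(t)$ at $|\lambda|=t$ shows that
$$\min\{\hat\xi_n^2(t),1\}\le S_n(t)\le\max\{\hat\xi_n^2(t),1\}.$$
It therefore suffices to treat $T=\hat\xi_n^2(t)$. By Lemma 1(b), $n^{-1/2}\le2\omega_n(t)$. For $\lambda\ne0$,
$$L_n(\lambda)=1+\frac2{\lambda^2}\log G_n(\lambda)-\frac{2\bar X}\lambda,\qquad L_P(\lambda)=1+\frac2{\lambda^2}\log G(\lambda).\tag{14}$$

(a) Since $G\le1$, we have $\log G_n\le G_n-1\le H_n$. For $|\lambda|\ge1$ this gives $L_n(\lambda)-1\le2|H_n(\lambda)|/\lambda^2+2|\bar X|$. For $|\lambda|\le1$, use $L_n-1\le L_n-L_P$. Proposition 1 now proves the claim.

(b) By (4), there is a non-random $\lambda\in[-t,t]$ with $L_P(\lambda)=1-d$, and $d\in[0,1]$. Since $T\ge L_n(\lambda)$, it suffices to bound $\mathbb E(L_P(\lambda)-L_n(\lambda))_+$. Proposition 1 does this when $|\lambda|\le1$. By symmetry, assume $\lambda>1$.

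We first show that $G_n(\lambda)$ is rarely much smaller than $G(\lambda)=e^{-d\lambda^2/2}$. Put $Y=e^{\lambda X-\lambda^2/2}$ and $x=\lambda(1+\sqrt d)+\frac12$, so that $x\le a_n-\frac12$. Then
$$\mathbb E[Y\mathbf 1_{X>x}]\le\mathbb E\big[Ye^{(x-\lambda)(X-x)}\big]\le e^{-(x-\lambda)^2/2}\le e^{-1/8}G(\lambda).$$
Hence $Z=Y\mathbf 1_{X\le x}$ has mean at least $G(\lambda)/10$. It takes values in $[0,U]$ with $U=e^{\lambda x-\lambda^2/2}$, and
$$G(\lambda)/U\ge e^{-(x-\lambda)^2/2}/U=e^{-x^2/2}.$$
The multiplicative Chernoff bound states that $\mathbb P(\mathbb P_nZ\le\frac12\mathbb EZ)\le\exp(-n\mathbb EZ/(8U))$. Therefore
$$\mathbb P\big(G_n(\lambda)<G(\lambda)/20\big)\le\exp\big(-ne^{-x^2/2}/80\big)\le\exp\big(-e^{a_n/2-1/8}/80\big)\lesssim n^{-1/2}.$$

On this exceptional event, $L_P(\lambda)-L_n(\lambda)\le1$ because $L_n\ge0$. Outside it, $\log(G/G_n)\le20|H_n|/G$ at $\lambda$. By (14) and Proposition 1 applied with $t=\lambda$,
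$$\mathbb E\big(L_P(\lambda)-L_n(\lambda)\big)_+\lesssim n^{-1/2}+e^{d\lambda^2/2}\omega_n(\lambda).\tag{15}$$
By Lemma 1(b), the right side is $\lesssim e^{dt^2/2}\omega_n(t)$.

It remains to bound (15) by a multiple of $d+\omega_n(t)$. This is immediate if $d\lambda^2\le1$. If $d\lambda^2>1$, we use the inequality $e^{d\lambda^2/2}w_n(\lambda)\le1$. For $\lambda\le a_n/2$ it follows from $d\le1$, and for $\lambda>a_n/2$ it follows from $\lambda\sqrt d\le a_n-\lambda$. The last term of (15) is then at most $\lambda^{-2}<d$. ∎

*Proof of Theorem 3.* Let $P\in\mathcal Q$ and $\theta=\xi_\star^2(P)$. If $\theta=0$, the data vanish almost surely and both bounds hold. Otherwise put $\delta=\delta_P(t)_+\le\bar r(t)$, and apply Proposition 2 at level $\sqrt\theta\,t$, where $d=\delta/\theta$. Its hypothesis holds because
$$\sqrt\theta\,t\,(1+\sqrt d)=t(\sqrt\theta+\sqrt\delta)\le t\big(1+\sqrt{\bar r(t)}\big).\tag{16}$$
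Let $V$ be the distance from $\hat\xi_n^2(t)$ to the interval $[\theta-\delta,\theta]$. Proposition 2 and Lemma 1(a) give
$$\mathbb EV\lesssim\min\big\{\bar r(t)+\omega_n(t),\ e^{\bar r(t)t^2/2}\omega_n(t)\big\}.$$
The errors in (2) and (3) are at most $\bar r(t)+V$ and $\bar r(t)/2+V$, respectively. ∎

*Proof of the upper bound in Theorem 2.* Suppose first that $\bar r(\infty)=0$. Fix $\eta\in(0,1/2)$ and take $t=(1-\eta)a_n$, which lies in $\mathcal A_n(1)$ for large $n$. The last term of (3) is at most $Kn^{\bar r(t)-\eta^2}$. This is $o(\bar r(t))$, because a regularly varying function is eventually bounded below by a power of $t$. Thus
$$\mathcal M_n(\mathcal Q)\le\big(\tfrac12+o(1)\big)\,\bar r\big((1-\eta)a_n\big).$$
Divide by $\bar r(a_n)$, use regular variation, and let $\eta\downarrow0$.

If $\bar r(\infty)>0$, take $t=a_n/4$. The last term of (3) is then at most $Kn^{-3/8}$, and $\bar r(t)/\bar r(a_n)\to1$. ∎

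*Proof of Theorem 4(a).* We first assume $\xi_\star^2(P)=1$. We claim that
$$\mathbb E|\tilde\xi_n^2-1|\lesssim d+\omega_n^*(t)\quad\text{whenever }t>0,\ d=\delta_P(t)_+\text{ and }t(1+\sqrt d)\le a_n-2.\tag{17}$$
For $n\ge n_0$, every index $j$ satisfies $\sqrt j\le a_n-3/2$ and $a_{m_j}\ge a_n-1/2$. So Proposition 2 applies on every block. Write $\epsilon_j=\omega_{m_j}(\sqrt j)$.

*Overestimation.* By Proposition 2(a), a single block value exceeds $1+z\epsilon_j$ with probability at most $K_0/z$. The median exceeds this level only if at least $j+1$ blocks do. Hence $\mathbb P(T_j>1+z\epsilon_j)\le(4K_0/z)^{j+1}$. Integrating over $z\ge A=4eK_0$ gives
$$\mathbb E(T_j-1-A\epsilon_j)_+\le A\epsilon_je^{-j}.$$
By Lemma 1(c), $\epsilon_j\lesssim\sqrt{j/n}\,e^{j/2}$. Therefore
$$\mathbb E(\tilde\xi_n^2-1)_+\le\sum_j\mathbb E(T_j-1-A\epsilon_j)_+\lesssim n^{-1/2}\lesssim\omega_n^*(t).$$

*Underestimation.* Take $j=\lceil t^2\rceil$. Then $(1-\tilde\xi_n^2)_+\le A\epsilon_j+(1-T_j)_+$. The median of non-negative numbers is at most twice their mean, and $S_{m_j}(\sqrt j)\ge S_{m_j}(t)$. So Proposition 2(b) gives
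$$\mathbb E(1-T_j)_+\le2\,\mathbb E\big(1-S_{m_j}(t)\big)_+\lesssim d+\epsilon_j.$$
Since $m_j\gtrsim n/(1+t^2)$ and $t^2\le j\le t^2+1$, Lemma 1(a) gives $\epsilon_j\lesssim\omega_n^*(t)$. This proves (17).

Now let $P\in\mathcal Q$ and $t\in\mathcal A_n(2)$. We may assume $\theta=\xi_\star^2(P)>0$. By (16), we can apply (17) to the law of $X/\sqrt\theta$ at level $\sqrt\theta\,t$. The estimator is scale equivariant, so Lemma 1(a) gives
$$\mathbb E_P|\tilde\xi_n^2-\theta|\lesssim\delta_P(t)_++\theta\,\omega_n^*(\sqrt\theta\,t)\le\bar r(t)+\omega_n^*(t).$$
Take the infimum over $t$. ∎

### A.3 Proof for Section 4

*Proof of Theorem 5.* Fix $\eta\in(0,1/2)$ and put $t=(1-\eta)a_n$. Consider the estimator
$$T=\max\{S_n(t),\ 1/(2t^2)\}.$$
Let $P\in\mathcal B$ and $\theta=\xi_\star^2(P)$. By Hoeffding's lemma, $\theta\le1$. Note also that $\omega_n(t)\le n^{-\eta^2}$.

If $\theta\le t^{-2}$, then $|T-\theta|\le1/(2t^2)+(S_n(t)-\theta)_+$. The last term vanishes when $\theta=0$. Otherwise its expectation is at most $K_0n^{-\eta^2}$, by Proposition 2(a).

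Suppose instead that $\theta>t^{-2}$. Since $L_P(\lambda)\le2/|\lambda|$, the supremum of $L_P$ is attained at some $\lambda_0$. The function $\theta\lambda^2/2-\psi_P(\lambda)$ is minimized there, so $\theta|\lambda_0|=|\psi_P'(\lambda_0)|\le1$. Thus $|\lambda_0|\le1/\theta\le t/\sqrt\theta$, and Proposition 2 applies with $d=0$. It gives
$$\mathbb E|T-\theta|\le\mathbb E|S_n(t)-\theta|\lesssim n^{-\eta^2}.$$

Combining the two cases, for large $n$,
$$\mathcal M_n(\mathcal B)\le\frac1{4(1-\eta)^2\log n}+Kn^{-\eta^2}.$$
Since $\eta$ is arbitrary, the upper bound follows.

For the lower bound, let $P_0$ be the point mass at $0$. Let $P_1$ have mass $q=1/(n\log n)$ at each of $\pm1$ and the rest at $0$. Then $L_{P_1}(\lambda)\ge2(\lambda+\log q)/\lambda^2$ for $\lambda>0$. Taking $\lambda=2\log(1/q)$ gives $\xi_\star^2(P_1)\ge1/(2\log(1/q))$. Also $n\chi^2(P_0\|P_1)=2nq/(1-2q)\to0$. By (10), $\mathcal M_n(\mathcal B)\ge(1-o(1))/(4\log n)$. ∎
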